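\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Two conics and the generalized numerical criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Paul, Sun and Zhang on the generalized numerical criterion for pairs. The counterexample with irreducible homogeneous representations of $SL(3,\C)$ is explicit, and comes from two conics which meet in a single point.
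\end{abstract}

\maketitle

\section{Introduction}

Fix finite-dimensional rational representations $V$, $W$ of a complex reductive group $G$, and non-zero vectors $v\in V$, $w\in W$. Write $\overline{\mathcal O}_{(v,w)}$ and $\overline{\mathcal O}_v$ for the closures in $\PP(V\oplus W)$ of the orbits of $[(v,w)]$ and $[(v,0)]$. For a maximal torus $T\subset G$, the \emph{weight polytope} $\mathcal N_T(v)$ is the convex hull of the weights of $T$ that occur in $v$. The following notions are due to Paul \cite{Paul09, Paul12}.

\begin{definition}
The pair $(v,w)$ is \emph{semistable} if $\overline{\mathcal O}_{(v,w)}$ and $\overline{\mathcal O}_v$ are disjoint. It is \emph{numerically semistable} if $\mathcal N_T(v)\subset\mathcal N_T(w)$ for every maximal torus $T$.
\end{definition}

The first property implies the second. For trivial $V$ the converse is the Hilbert--Mumford criterion, and this suggested the next question \cite{Paul12}.

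\begin{problem}[Generalized numerical criterion]
Is every numerically semistable pair semistable?
\end{problem}

Paul, Sun and Zhang answered it as follows. The term ``homogeneous'' is recalled in Section \ref{s:SL3}.

\begin{theorem}[\cite{PSZ}]\label{t:main}
\leavevmode
\begin{enumerate}
\item If $G=SL(2,\C)$ and $W$ is irreducible, then every numerically semistable pair is semistable.
\item For $G=SL(2,\C)$ and suitable reducible $W$, some numerically semistable pairs are not semistable.
\item For $G=SL(3,\C)$, such pairs exist with $V$ and $W$ irreducible and homogeneous.
\end{enumerate}
\end{theorem}

The purpose of this note is to prove all three parts by short elementary arguments. The main simplification is in (3). The examples of \cite{PSZ} lie in representations of dimensions at least $105$ and $675$. They involve a generic vector, whose existence comes from a series of rank estimates and a dimension count. We use instead
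\[
v=(e_1\wedge e_3)^2,\qquad w=(e_2^2-e_1e_3)(e_2^2-e_1e_3+e_1^2),
\]
in representations of dimensions $6$ and $15$. A unipotent subgroup fixes $w$ and moves $v$, which rules out semistability. Numerical semistability is checked in two cases, according to whether or not a given point lies on both conics. The same unipotent mechanism gives (2). For (1) we factor binary forms, in place of the analysis of degenerating arcs in \cite{PSZ}.

\begin{remark}
Several ingredients come from earlier work. The construction in \cite{PSZ} already starts from a vector killed by a nilpotent element that does not kill $v$, although a generic vector is then added to it. Our examples for (2) use the same representations as theirs, with different vectors. Lemma \ref{l:reform} below, the fact that semistability constrains stabilizers, and the use of root multiplicities to express numerical semistability of binary forms go back to Paul \cite{Paul09, Paul12, Paul13}. The quartic $w$ is a union of quadritangent conics. Such curves and their additive group of symmetries are classical; see Aluffi--Faber \cite[\S 4.1]{AF}.
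\end{remark}

Part (3) is the one relevant to K\"ahler geometry. By \cite{Paul09}, a lower bound for the Mabuchi functional on Bergman metrics amounts to semistability of a pair formed from the resultant and the hyperdiscriminant, and these lie in irreducible homogeneous representations. Dervan and Reboulet \cite{DR} have since shown that one obtains a valid criterion for pairs by testing on all arcs in $G$. We do not address the question, raised in \cite{PSZ}, of whether the generalized numerical criterion can fail for the resultant and hyperdiscriminant themselves.

We close the introduction by restating the two definitions. Fix a norm on each representation. For a one parameter subgroup $\lambda:\C^*\to G$ and a non-zero vector $x$, let $\mu(x)=\mu_\lambda(x)$ be the largest $r$ such that $x$ has a non-zero component on which $\lambda(t)$ acts by $t^r$. On a symmetric algebra $\mu$ is a weighted degree of polynomials, so
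\begin{equation}\label{e:add}
\mu(xy)=\mu(x)+\mu(y).
\end{equation}

\begin{lemma}\label{l:reform}
The pair $(v,w)$ is semistable if and only if $\|g.v\|/\|g.w\|$ is bounded on $G$. It is numerically semistable if and only if $\mu_\lambda(v)\leq\mu_\lambda(w)$ for all $\lambda$.
\end{lemma}

\begin{proof}
Orbits are constructible, so we may take closures in the classical topology. If the ratio is at most $C$, then $\overline{\mathcal O}_{(v,w)}$ lies in $\{[(x,y)]:\|x\|\leq C\|y\|\}$, which misses $\PP(V\oplus\{0\})$. If the ratio tends to infinity along a sequence $g_j$, pass to a subsequence such that $g_j.v/\|g_j.v\|$ has a limit $x$. Then $[(x,0)]$ lies in both closures. The second assertion holds because every $\lambda$ lies in a maximal torus $T$, and on the cocharacter lattice of $T$ the function $\lambda\mapsto\mu_\lambda(x)$ is the support function of $\mathcal N_T(x)$.
\end{proof}

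\section{The case of $SL(2,\C)$}

Throughout this section $G=SL(2,\C)$, and $U=\C^2$ has its standard basis $e_1,e_2$ and Hermitian norm. The irreducible representations are the spaces of binary forms $\Sym^dU$, $d\geq0$.

\subsection{Irreducible case}

We prove Part (1) of Theorem \ref{t:main}. Let $(v,w)$ be numerically semistable, with $W=\Sym^mU$. We must show that $\|g.v\|\lesssim\|g.w\|$, where $\lesssim$ and $\asymp$ allow positive constants independent of $g\in G$. Treating the non-zero irreducible components of $v$ one at a time, we may assume $V=\Sym^nU$.

For non-zero $a_1,\dots,a_d\in U$ we have
\begin{equation}\label{e:mult}
\|g.(a_1\cdots a_d)\|\asymp\|g.a_1\|\cdots\|g.a_d\|,
\end{equation}
since $\|a_1\cdots a_d\|/\prod\|a_i\|$ is a positive continuous function on the compact space $\PP(U)^d$. Binary forms split into linear factors. So by \eqref{e:add} and \eqref{e:mult}, cancelling a common factor of $v$ and $w$ affects neither the hypothesis nor the conclusion, and we may assume that $v$ and $w$ are coprime.

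Let $b$ be a linear factor of $w$ of the largest multiplicity $k$. (If $m=0$, put $k=0$ and take any linear form $b$ not dividing $v$.) Choose $\lambda$ with weight $-1$ on $b$ and weight $1$ on a complementary vector. As $b$ does not divide $v$,
\[
n=\mu(v)\leq\mu(w)=m-2k.
\]

Now let $g\in G$ have singular values $M\geq1$ and $M^{-1}$. Then $M^{-1}\leq\|g.a\|\leq M$ for every unit vector $a\in U$. Moreover $\max(\|g.b'\|,\|g.b''\|)\gtrsim M$ for any fixed basis $b',b''$ of $U$. Hence, among the finitely many pairwise non-proportional linear factors $b_i$ of $w$, all but one minimizing $\|g.b_i\|$ satisfy $\|g.b_i\|\gtrsim M$. The remaining one has multiplicity at most $k$ and satisfies $\|g.b_i\|\gtrsim M^{-1}$. By \eqref{e:mult},
\[
\|g.w\|\gtrsim M^{m-k}M^{-k}\geq M^n\gtrsim\|g.v\|,
\]
which proves Part (1).

\subsection{Reducible case}

For Part (2), take any $n\geq2$ and set
\[
v=e_1^{n-1}e_2\in\Sym^nU,\qquad w=(e_1^n,\,e_1^{n-2})\in\Sym^nU\oplus\Sym^{n-2}U.
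\]

\smallskip
\noindent$\bullet$ \emph{The pair is numerically semistable.} Any $\lambda$ has weights $\pm r$ on $U$, with $r\geq0$. Thus $\mu(e_2)\leq r=|\mu(e_1)|$, and
\[
\mu(v)\leq(n-1)\mu(e_1)+|\mu(e_1)|=\max\{n\mu(e_1),\,(n-2)\mu(e_1)\}=\mu(w).
\]

\noindent$\bullet$ \emph{The pair is not semistable.} The element $e_1\mapsto e_1$, $e_2\mapsto e_2+se_1$ of $G$ fixes $w$ and sends $v$ to $v+se_1^n$, which is unbounded as $s\to\infty$.

\section{Irreducible homogeneous examples}\label{s:SL3}

We turn to Part (3). Now $G=SL(3,\C)$ and $U=\C^3$, with basis $e_1,e_2,e_3$. As in \cite{FH}, $\Gamma_{a,b}$ is the irreducible representation attached to the partition $(a+b,b)$. In particular $\Gamma_{a,0}=\Sym^aU$ and $\Gamma_{0,b}=\Sym^b(\Lambda^2U)$. The representations $\Gamma_{a,b}$ and $\Gamma_{a',b'}$ are \emph{homogeneous} when their partitions have the same size, that is, when $a+2b=a'+2b'$ (see \cite[Section 3]{PSZ}). So
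\[
V=\Gamma_{0,2}=\Sym^2(\Lambda^2U),\qquad W=\Gamma_{4,0}=\Sym^4U
\]
are irreducible and homogeneous. Put
\[
\eta=e_1\wedge e_3,\qquad Q_0=e_2^2-e_1e_3,\qquad Q_1=Q_0+e_1^2.
\]
We regard $Q_0$ and $Q_1$ as quadratic forms on $U^*$. Both have rank three, and so are irreducible.

\begin{proposition}\label{p:main}
The vectors $v=\eta^2\in V$ and $w=Q_0Q_1\in W$ form a numerically semistable pair which is not semistable.
\end{proposition}

\begin{proof}
Define $u(s)\in G$ by
\[
e_1\mapsto e_1,\qquad e_2\mapsto e_2+se_1,\qquad e_3\mapsto e_3+2se_2+s^2e_1.
\]
It fixes $e_1$ and $Q_0$, hence also $w$. On the other hand $u(s).v=(\eta+2s\,e_1\wedge e_2)^2$ is unbounded. By Lemma \ref{l:reform}, the pair is not semistable.

For numerical semistability, fix $\lambda$ and an eigenbasis $f_1,f_2,f_3$ of $U$ with weights $r_1\leq r_2\leq r_3$. By \eqref{e:add} we have to show that
\begin{equation}\label{e:goal}
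2\mu(\eta)\leq\mu(Q_0)+\mu(Q_1).
\end{equation}
Let $p\in U^*$ be the point at which $(f_1,f_2,f_3)=(0,0,1)$. A quadratic form $Q$ satisfies
\begin{equation}\label{e:conic}
\mu(Q)=2r_3\ \text{ if }Q(p)\neq0,\qquad \mu(Q)\geq2r_2\ \text{ if $Q$ is irreducible}.
\end{equation}
Indeed, $Q(p)$ is the coefficient of $f_3^2$. An irreducible $Q$ is not divisible by $f_1$, so it involves one of $f_2^2$, $f_2f_3$, $f_3^2$.

\smallskip
\textbf{Case 1.} \emph{At least one of $Q_0(p)$, $Q_1(p)$ is non-zero.} By \eqref{e:conic},
\[
\mu(Q_0)+\mu(Q_1)\geq2(r_2+r_3).
\]
This gives \eqref{e:goal}, because $r_2+r_3$ is the largest weight of $\lambda$ on $\Lambda^2U$.

\smallskip
\textbf{Case 2.} $Q_0(p)=Q_1(p)=0$. Subtracting gives $e_1(p)=0$, and then $e_2(p)=0$. So $e_1$ and $e_2$ are combinations of $f_1,f_2$, while the coefficient $c=e_3(p)$ of $f_3$ in $e_3$ is non-zero. Therefore, for $i=0,1$,
\[
Q_i=-c\,e_1f_3+(\text{a quadratic form in }f_1,f_2).
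\]
The two summands have no monomial in common, so
\[
\mu(Q_i)\geq\mu(e_1)+r_3\geq\mu(e_1)+\mu(e_3)\geq\mu(e_1\wedge e_3)=\mu(\eta).
\]
Adding these inequalities for $i=0,1$ gives \eqref{e:goal}.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\medskip

We end with a supplement that is not needed for the theorem. The examples in \cite{PSZ} are observed there to be numerically \emph{stable}, and a small change in ours achieves this too. Let $I=(e_1,e_2,e_3)\in U^{\oplus3}$. The degree $d$ of a representation is the least positive integer such that $d\,\mathcal N_T(I)$ contains all of its weights.

\begin{definition}[\cite{Paul13, PSZ}]
A pair $(\tilde v,\tilde w)$, with $\tilde v$ in a representation of degree $d$, is \emph{numerically stable} if $(I^{\otimes d}\otimes\tilde v^{\otimes m},\tilde w^{\otimes(m+1)})$ is numerically semistable for some positive integer $m$.
\end{definition}

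Since $\mu(I)=r_3$, the condition is that for all $\lambda$,
\begin{equation}\label{e:stable}
d\,r_3-\mu(\tilde w)\leq m\bigl(\mu(\tilde w)-\mu(\tilde v)\bigr).
\end{equation}
Choose irreducible $P_1,\dots,P_5\in\Sym^2U$, no three of which have a common zero in $\PP(U^*)$, and set
\[
\tilde v=v^8\eta^5\in\Gamma_{0,21},\qquad \tilde w=w^8P_1\cdots P_5\in\Gamma_{42,0}.
\]
These representations are again homogeneous. We have $d=42$, as the largest weight $21(r_2+r_3)$ on $\Gamma_{0,21}$ is at most $42r_3$, with equality when $r_2=r_3$. At least three of the $P_j$ are non-zero at $p$, so \eqref{e:goal} and \eqref{e:conic} give
\[
\mu(\tilde w)-\mu(\tilde v)\geq6r_3+4r_2-5(r_2+r_3)=r_3-r_2.
\]
Also $\mu(\tilde w)\geq42r_2$ by \eqref{e:conic}, since $\tilde w$ is a product of $21$ irreducible quadratic forms. Hence \eqref{e:stable} holds with $m=42$. However, $u(s).\tilde v$ has degree $21$ in $s$, whereas $u(s).\tilde w=w^8\,u(s).(P_1\cdots P_5)$ has degree at most $20$. Thus $(\tilde v,\tilde w)$ is numerically stable and is not semistable.

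\end{document}
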